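\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\scs}{\mathrm{scs}}
\newcommand{\eps}{\epsilon}

\title{Critical sets for Latin hypercubes and Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A critical set in a Latin hypercube is a minimal collection of entries from which the whole hypercube can be recovered. In a Latin square, every critical set occupies a positive proportion of the cells. We prove that this remains true in dimensions three and four, and that it fails in every higher dimension. For fixed dimension $d\ge3$ and order $n$, the smallest critical set has size $\Omega(n^{\lfloor d/2\rfloor+2})$ and $O(n^{\lceil 2(d+1)/3\rceil})$. The two bounds match for $d=3,4,5,6,8$.

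Steiner systems $S(d,d+1,n)$ have the same threshold. Their defining sets contain a positive proportion of the blocks when $d=3$ or $4$, while for each $d\ge5$ there are systems that are determined by a polynomially small proportion of their blocks.
\end{abstract}

\section{Introduction}

\paragraph*{Latin hypercubes and critical sets:} A \emph{Latin hypercube} of dimension $d$ and order $n$ is an $n\times\dots\times n$ array with $d$ indices in which every axis-parallel line contains each of $n$ symbols once. Treating the symbol as one more coordinate, we identify it with a set
\[
L\subseteq\{1,\dots,n\}^{d+1}
\]
in which any values of any $d$ coordinates occur in exactly one member. A subset $P\subseteq L$ is a \emph{defining set} if no other Latin hypercube of the same dimension and order contains it, and a minimal defining set is a \emph{critical set}. Let $\scs_d(n)$ be the least size of a critical set, taken over all such hypercubes. Figure~\ref{fig:ex} shows a Latin square that splits into two defining sets.

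\begin{figure}[h]
\caption{Two complementary defining sets for a cyclic square of order $5$.}
\label{fig:ex}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
3&2&1&0&\phantom{0}\\ \hline
2&1&0& & \\ \hline
1&0& & & \\ \hline
0& & & & \\ \hline
 & & & & \\ \hline
\end{tabular}
\quad
\begin{tabular}{|c|c|c|c|c|}
\hline
 & & & &4\\ \hline
 & & &4&3\\ \hline
 & &4&3&2\\ \hline
 &4&3&2&1\\ \hline
4&3&2&1&0\\ \hline
\end{tabular}
\end{center}
\end{figure}

For $d=2$ the study of this quantity goes back to Nelder~\cite{Nel}. Curran and van Rees~\cite{CvR} and Cooper, Donovan and Seberry~\cite{CDS} found critical sets with $\lfloor n^2/4\rfloor$ entries. On the other side, Cavenagh~\cite{Cav} obtained a superlinear bound, Cavenagh and Ramadurai~\cite{CR} reached $\Omega(n^{3/2})$, and Hatami and Qian~\cite{HQ} reached $\Omega(n^2)$. Very recently Bean~\cite{Bean} proved the long-conjectured equality $\scs_2(n)=\lfloor n^2/4\rfloor$, and Li~\cite{Li} proved that a Sudoku puzzle with a unique solution must also reveal a positive proportion of its cells.

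The corresponding question in higher dimensions is the following.

\begin{problem}\label{prob}
For which $d$ must a defining set of a $d$-dimensional Latin hypercube contain a positive proportion of its $n^d$ entries?
\end{problem}

The two-dimensional results do not answer this by restriction, since changing one layer of a hypercube destroys the Latin property in the other directions. We know of no earlier work that decides the question for any $d\ge3$. Our first two theorems decide it for all $d$.

\begin{theorem}\label{thm:lower}
For every $d\ge3$ there is $c>0$ such that, for all large $n$, every defining set of a $d$-dimensional Latin hypercube of order $n$ has size at least $c\,n^{\lfloor d/2\rfloor+2}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all $d\ge2$ and $n\ge3$, some $d$-dimensional Latin hypercube of order $n$ has a defining set of size at most $6^{d/3}\,n^{\lceil 2(d+1)/3\rceil}$.
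\end{theorem}

\begin{corollary}
Let $d\ge3$ be fixed. Then $\scs_d(n)=\Theta(n^d)$ if and only if $d\le4$. For $d=3,4,5,6,8$, the order of magnitude of $\scs_d(n)$ is respectively $n^3,n^4,n^4,n^5,n^6$.
\end{corollary}

Dimension five is the first in which the $d+1$ coordinates contain two disjoint triples. Letting either triple vary gives a Latin square. We arrange that solving squares of one kind supplies the clues for new squares of the other kind, so that a thin initial layer determines everything.

The lower bound uses the technique of Hatami and Qian~\cite{HQ} of copying from $L$ all entries through an overloaded set, and then applying a decomposition theorem to what is left. Li~\cite{Li} combined this technique with a greedy refilling of overloaded lines and with Keevash's theorem on complexes~\cite{K2}, and we use both of these as well. The new difficulty is that in higher dimensions the copied entries overload further sets, and most of the proof is spent on stopping this cascade.

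\paragraph*{Defining sets for Steiner systems:} A \emph{Steiner system} $S(d,d+1,n)$ is a family of $(d+1)$-subsets of an $n$-set, called \emph{blocks}, that covers every $d$-subset exactly once. Call $n$ \emph{admissible} if such a system exists. By Keevash's theorem~\cite{K1}, every large $n$ that satisfies the natural divisibility conditions is admissible. A \emph{defining set} of a system is a family of its blocks that lies in no other system on the same points. This notion is due to Gray~\cite{Gray}; see~\cite{DMRS} for a survey. Problem~\ref{prob} has the same answer for these systems.

\begin{theorem}\label{thm:steiner}
Let $d\ge3$. There is $c>0$ such that the following hold for all large admissible $n$.
\begin{enumerate}
\item[(a)] Every defining set of an $S(d,d+1,n)$ has at least $c\,n^{\lfloor d/2\rfloor+2}$ blocks. For $d=3,4$ this is a positive proportion of all blocks.
\item[(b)] If $d\ge5$, then some $S(d,d+1,n)$ has a defining set with at most $n^{d-c}$ blocks.
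\end{enumerate}
\end{theorem}

\section{Proofs of the Main Theorems}

We treat the two kinds of object together. In the \emph{Latin case} there are $d+1$ parts of $n$ points, one part for each coordinate, and a set of points is \emph{legal} if it meets every part at most once. In the \emph{Steiner case} there is one part of $n$ points, and every set of at most $d+1$ points is legal. Legal sets of sizes $d+1$, $d$, $d-1$ and $d-2$ are called \emph{cliques}, \emph{edges}, \emph{ridges} and \emph{peaks}, respectively. Two ridges are \emph{adjacent} if their union is an edge; their intersection is then a peak.

A \emph{decomposition} of a set $G$ of edges is a family of cliques whose edge sets partition $G$. A \emph{design} is a decomposition of the set of all edges, and its members are \emph{blocks}. Thus designs are Latin hypercubes in the first case and Steiner systems in the second. We call $G$ \emph{divisible} if its indicator function is an integer combination of those of the edge sets of cliques. This implies the degree conditions required in the theorems that we quote. We write $S+x$ and $S-x$ for adding and removing a point. Implicit constants depend only on $d$.

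\subsection{The lower bound, Theorems~\ref{thm:lower} and~\ref{thm:steiner}(a)}

We first state the decomposition theorem that we need. A \emph{complex} is a family of sets closed under taking subsets. Let $\Phi$ be a complex of legal sets with $v$ points. An \emph{embedding} of a $(d+1)$-partite complex $\Psi$ is an injection on its points that takes members of $\Psi$ to members of $\Phi$ and, in the Latin case, respects the parts. We call $\Phi$ \emph{$(\omega,h)$-extendable} if, for every such $\Psi$ with at most $h$ points in each part, every embedding of an induced subcomplex that omits $t$ points extends to at least $\omega v^t$ embeddings of $\Psi$.

\begin{theorem}[{Keevash, a special case of \cite[Theorem 7.6]{K2}}]\label{thm:K}
For every $d$ there is $h$ such that for every $\omega>0$ there is $\xi>0$ for which the following holds when $n$ is large. Let $\Phi$ be an $(\omega,h)$-extendable complex of legal sets with at least $n/2$ points in each part, and suppose that its set $G$ of edges is divisible. Suppose that the cliques in $\Phi$ can be given weights in $[\omega/v,1/(\omega v)]$ so that the total weight through each edge of $G$ is $1\pm\xi$. Then $G$ has a decomposition.
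\end{theorem}

\begin{corollary}\label{cor:two}
For every $d$ there is $\eta>0$ such that the following holds for large $n$. Let $G$ be a nonempty divisible set of edges, and let $\Delta$ be the family of all subsets of its members. Suppose that for every $S\in\Delta$ with $|S|<d$, there are at most $\eta n$ points $x$ such that $S+x$ is legal and is not in $\Delta$. Then $G$ has at least two decompositions.
\end{corollary}

\begin{proof}
Let $\Phi$ consist of $\Delta$ and the cliques all of whose edges are in $G$, and put $q=d+1$. Extend an embedding of part of $\Psi$ one point at a time. Each member of $\Psi$ of size at most $d$ excludes at most $\eta n$ images for the new point, and members of size $d+1$ impose no further condition. For small $\eta$ this leaves at least $n-qh-2^{qh}\eta n\ge n/2\ge v/(2q)$ choices. So $\Phi$ is $(\omega,h)$-extendable with $\omega=(2q)^{-qh}$. Every edge of $G$ lies in $(1\pm O(\eta))n$ cliques of $\Phi$, so Theorem~\ref{thm:K} applies with all weights equal to $1/n$, once $\eta$ is small enough.

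Deleting the edges of one clique of $\Phi$ from $G$ preserves the hypotheses, with $2\eta$ in place of $\eta$. Hence, for small $\eta$, every clique of $\Phi$ belongs to some decomposition of $G$. Two cliques that share an edge give different decompositions.
\end{proof}

Now fix $d\ge3$, a design $L$, and constants
\[
1\gg\gamma\gg\delta\gg\eps\gg\beta\gg\theta\gg\rho>0,
\]
each sufficiently small in terms of $d$ and the preceding ones. Let $n$ be large. The \emph{dimension} of a legal set $S$ is $d-|S|$, so ridges have dimension $1$ and peaks have dimension $2$. For $A\subseteq L$, let $A(S)$ be the set of blocks of $A$ that contain $S$. If $S$ has dimension $j\ge0$ then $|L(S)|\le n^j$, and if $S$ is a ridge then $|L(S)|\ge n/3$.

\paragraph*{Freezing heavy sets}
Put $w(2)=2$ and $w(j)=\lfloor j/2\rfloor+2$ for $j\ge3$. Then $w(j)\le j$, and for $i\ge2$ and $t\ge1$ we have
\begin{equation}\label{eq:w}
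w(i+t)-w(i)\le
\begin{cases}
t&\text{if $t=1$ or $i=t=2$,}\\
t-1&\text{otherwise.}
\end{cases}
\end{equation}

The following notions depend on a set $A\subseteq L$. A legal set $S$ of dimension $j\ge2$ is \emph{heavy} if
\[
|A(S)|\ge\eps\rho^{j-2}n^{w(j)}.
\]
A legal set is \emph{alive} if it has no heavy subset. Let $F$ consist of $A$ and all blocks that contain a heavy set, and let $D\subseteq F$ consist of the blocks that contain a heavy peak. Blocks in $F$ are \emph{frozen}, and the other blocks of $L$ are \emph{free}. Every subset of a free block is alive.

\begin{lemma}\label{lem:heavy}
For every $A\subseteq L$ the following hold.
\begin{enumerate}
\item[(a)] If $Q$ is an alive peak, then $|A(Q)|<\eps n^2$ and $|F(Q)|\le|A(Q)|+O(\rho n^2)$.
\item[(b)] If $S$ is alive and has dimension $j\ge3$, then $|F(S)|=O(\rho n^j)$.
\item[(c)] If $S$ is an alive ridge, then all but $O(\rho n)$ blocks of $F(S)$ lie in $A\cup D$.
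\item[(d)] $|A\cup D|=O(|A|/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be alive of dimension $j\ge1$. We count the blocks that contain both $S$ and a heavy set $H$. Fix the intersection $R=H\cap S$, the dimension $i$ of $H$, and $t=|H\setminus S|$; there are $O(1)$ choices. As $S$ is alive, $t\ge1$ and $R$ is not heavy. The dimension of $R$ is $i+t$, and a block has only $O(1)$ subsets, so the number of possible $H$ is
\[
O\left(\frac{|A(R)|}{\eps\rho^{i-2}n^{w(i)}}\right)=O\left(\rho\, n^{w(i+t)-w(i)}\right).
\]
Since $|S\cup H|=d-j+t$, we have $t\le j+1$. If $t\le j$, then $S\cup H$ lies in at most $n^{j-t}$ blocks, and \eqref{eq:w} gives $O(\rho n^j)$ blocks in total. If $t=j+1$, then $S\cup H$ lies in at most one block, and \eqref{eq:w} gives the same total unless $i=t=2$. In that exceptional case $S$ is a ridge and the block lies in $D$. Together with the definition of a heavy set, this proves (a), (b) and (c).

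There are $O(|A|/(\eps n^2))$ heavy peaks, each in at most $n^2$ blocks, which gives (d).
\end{proof}

\paragraph*{Stopping the cascade}
For a ridge $S$, let $f(S)$ and $g(S)$ be the numbers of frozen and free blocks containing it. Double counting shows that for a legal set $R$ and $\lambda>0$,
\begin{equation}\label{eq:count}
\big|\{\text{ridges } S\supseteq R: f(S)>\lambda n\}\big|=O\left(\frac{|F(R)|}{\lambda n}\right).
\end{equation}
A ridge $S$ is \emph{crowded} if $f(S)>\delta n$. A peak $Q$ is \emph{dirty} if $|A(Q)|>\theta n^2$. A ridge $T$ is \emph{rough} if $f(T)>\beta^2n$ or $T$ contains a dirty peak. In particular, crowded ridges are rough. A free block is \emph{unsafe} if it contains adjacent ridges $S,T$ such that $S$ is crowded and at least one of the following holds:
\begin{enumerate}
\item[(U1)] $T$ is crowded;
\item[(U2)] $g(S)<\gamma n$ and $T$ is rough;
\item[(U3)] $g(S)<\beta n$.
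\end{enumerate}

\begin{lemma}\label{lem:closure}
Every $P\subseteq L$ is contained in a set $A\subseteq L$ with $|A|\le2|P|$ for which no block is unsafe.
\end{lemma}

\begin{proof}
Start with $A=P$. As long as there is an unsafe block, add one to $A$ and record a pair $(S,T)$ that witnesses it. Let $A^*$ be the final set. During the process $F$ and $D$ only grow, so the properties of being crowded, dirty or rough persist, and $g$ never increases. Just before a block is added, all its subsets are alive. We count the added blocks in two groups, according to whether the peak $S\cap T$ was dirty at that moment.

\emph{Dirty peaks.} Fix a peak $Q$, and consider the blocks added with $S\cap T=Q$ while $Q$ was dirty. Just before the last of these additions, put $a=|A(Q)|$. Then $\theta n^2<a<\eps n^2$, and $|F(Q)|\le2a$ by Lemma~\ref{lem:heavy}(a). By \eqref{eq:count}, at that moment $Q$ lies in $O(a/(\delta n))$ crowded ridges, and in $O(a/n)$ ridges with $g(S)<\gamma n$.

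The edge $S\cup T$ determines the block, so (U1) accounts for $O(a^2/(\delta n)^2)=O(\eps a/\delta^2)$ of these blocks. Under (U2) and (U3), each $S$ accounts for fewer than $\gamma n$ blocks, giving $O(\gamma a)$ in total. Since $a\le|A^*(Q)|$ and $\sum_Q|A^*(Q)|=O(|A^*|)$, the first group has size
\[
O\left(\eps/\delta^2+\gamma\right)|A^*|\le|A^*|/4.
\]

\emph{Other peaks.} Fix a ridge $S$, and consider the blocks added with a witness $(S,T)$ while $S\cap T$ was not dirty. Fewer than $\beta n$ of them come from (U3). For the rest, $T$ is rough. Fix also the peak $Q=S\cap T$, which can be chosen in $d-1$ ways, and consider the moment just before the last such addition.

At that moment $Q$ is alive and not dirty, so $|F(Q)|\le2\theta n^2$. By \eqref{eq:count}, only $O(\theta n/\beta^2)$ ridges $T=Q+x$ have $f(T)>\beta^2n$. If instead $Q+x$ contains a dirty peak, that peak is $R+x$ for some $R\subset Q$ of dimension $3$. Each such $R$ is alive, so by Lemma~\ref{lem:heavy}(b) it lies in $O(\rho n/\theta)$ dirty peaks. Hence $Q$ lies in $O(\beta n)$ rough ridges, each of which accounts for at most one block. Altogether $S$ accounts for $O(\beta n)$ blocks.

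Every ridge $S$ that occurs here was at some moment both alive and crowded. By Lemma~\ref{lem:heavy}(c), it lies in at least $\delta n/2$ blocks of the final set $A\cup D$. By Lemma~\ref{lem:heavy}(d), there are $O(|A^*|/(\eps\delta n))$ such ridges. So the second group has size
\[
O\left(\beta/(\eps\delta)\right)|A^*|\le|A^*|/4.
\]
Thus $|A^*|\le|P|+|A^*|/2$.
\end{proof}

\paragraph*{Covering the crowded ridges}
Freezing every block through a crowded ridge could restart the cascade. Instead we cover the remaining edges through these ridges by new cliques, spread evenly over the other ridges.

\begin{lemma}\label{lem:match}
Suppose that no block is unsafe, and let $G$ be the set of edges of free blocks. One can delete from $G$ the edges of a family of edge-disjoint cliques, all with edges in $G$, so that the remaining set $G'$ has the following properties. No edge of $G'$ contains a crowded ridge, and every other ridge lies in only $O(\delta n)$ edges outside $G'$.
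\end{lemma}

\begin{proof}
Let $S$ be a crowded ridge with $g(S)>0$. By (U3), $g(S)\ge\beta n$. Write the free blocks through $S$ as $S+x_i+y_i$, and put $X_S=\{x_i\}$ and $Y_S=\{y_i\}$. These are disjoint sets of size $g(S)$. In the Latin case we label the points so that each of the two sets lies in a single part. The edges of $G$ through $S$ are the sets $S+z$ with $z\in X_S\cup Y_S$, and by (U1) they contain no other crowded ridge.

We go through these ridges in any order. For each one we choose a perfect matching $M_S$ between $X_S$ and $Y_S$, and \emph{select} the cliques $S+x+y$ with $xy\in M_S$. At any stage, call an edge \emph{unavailable} if it is not in $G$, or contains a crowded ridge, or lies in a clique selected earlier. We forbid the pair $xy$ in $M_S$ if
\begin{enumerate}
\item[(F1)] the edge $S-s+x+y$ is unavailable for some $s\in S$, or
\item[(F2)] for some $R\subset S$ of dimension $3$, the pair $xy$ already lies in $M_{S'}$ for at least $\beta^2n$ ridges $S'\supset R$.
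\end{enumerate}
These rules ensure that the selected cliques are edge-disjoint and have all their edges in $G$.

We claim that at every stage, a ridge $T$ that is not crowded lies in $O(\delta n)$ unavailable edges, and in $O(\beta^2n)$ of them if it is not rough. Such a ridge lies in a free block, so it is alive. Let $b$ be the number of crowded ridges adjacent to $T$. Applying \eqref{eq:count} and Lemma~\ref{lem:heavy}(a) to the peaks of $T$ gives $b=O(\eps n/\delta)$, and $b=O(\theta n/\delta)$ if $T$ is not rough.

Among the edges through $T$, exactly $2f(T)$ are outside $G$, and at most $b$ contain a crowded ridge. Consider a selected clique $S'+x+y$ containing $T$. Either $S'$ is adjacent to $T$, which happens for at most $b$ cliques, or $T=R+x+y$ with $R\subset S'$, which by (F2) happens for $O(\beta^2n)$ cliques. Each such clique has two edges through $T$. So $T$ lies in $O(f(T)+b+\beta^2n)$ unavailable edges, and the claim follows.

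We now show that $M_S$ can be chosen. Fix $x\in X_S\cup Y_S$. Each ridge $S-s+x$ is adjacent to $S$ and lies in a free block with it. By (U1) it is not crowded, and by (U2) it is not rough if $g(S)<\gamma n$. By the claim, (F1) forbids $O(\delta n)$ partners of $x$, and only $O(\beta^2n)$ if $g(S)<\gamma n$.

Each set $R$ in (F2) is alive, so by \eqref{eq:count} and Lemma~\ref{lem:heavy}(b) it lies in $O(\rho n^2/\delta)$ crowded ridges. Each of their matchings uses $x$ at most once. Hence (F2) forbids $O(\rho n/(\delta\beta^2))=O(\beta^2n)$ partners of $x$.

Whether $g(S)\ge\gamma n$ or $\beta n\le g(S)<\gamma n$, at most $g(S)/2$ partners of $x$ are forbidden. Hall's theorem therefore provides $M_S$. At the end, all edges of $G$ through crowded ridges have been covered, and $G'$ is exactly the set of available edges. The claim gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:steiner}(a)]
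Let $P\subseteq L$ with $|P|<\frac12\eps\rho^{d-2}n^{w(d)}$. Take $A\supseteq P$ from Lemma~\ref{lem:closure}, and note that the empty set, which has dimension $d$, is alive. Take $G'$ from Lemma~\ref{lem:match}. It is divisible, because it is obtained from the edge sets of the free blocks by subtracting the edge sets of cliques. Let $\Delta$ be the family of subsets of members of $G'$. We check the remaining hypotheses of Corollary~\ref{cor:two}.

By Lemma~\ref{lem:match}, a ridge is in $\Delta$ exactly when it is not crowded, and then only $O(\delta n)$ of its legal extensions are missing from $\Delta$.

Next let $S$ be alive of dimension $j\ge2$. By Lemma~\ref{lem:heavy} and \eqref{eq:count}, it lies in $O(\eps n^{j-1}/\delta)$ crowded ridges. If $S+x$ is legal and is not in $\Delta$, then all of the $\Omega(n^{j-2})$ ridges containing $S+x$ are crowded. Each ridge is counted for fewer than $d$ points $x$, so there are $O(\eps n/\delta)$ such points. Taking $S=\emptyset$ shows that $G'$ is nonempty. The bound also applies to every $S\in\Delta$ of dimension at least $2$, since such a set lies in a free block.

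As $\delta$ and $\eps/\delta$ are small in terms of $d$, Corollary~\ref{cor:two} gives two decompositions of $G'$. Adding the frozen blocks and the selected cliques to each of them produces two different designs containing $P$. So $P$ is not a defining set.
\end{proof}

\subsection{The constructions, Theorems~\ref{thm:upper} and~\ref{thm:steiner}(b)}

A \emph{trade} is a nonempty family $\T$ of edge-disjoint cliques whose edges have another decomposition $\T'$ disjoint from $\T$. We call $\T'$ a \emph{mate} of $\T$. If $L\ne L'$ are designs, then $L\setminus L'$ is a trade. Hence a subset of $L$ that meets every trade in $L$ is a defining set.

If a peak $Q$ lies in a member of a trade $\T$, then the \emph{link} $\{B\setminus Q:Q\subset B\in\T\}$ is a trade of triples, that is, a trade for $d=2$. Its mate is the link of $Q$ in $\T'$.

The next lemma is a standard convexity argument. It explains the classical triangular defining sets in Figure~\ref{fig:ex}.

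\begin{lemma}\label{lem:convex}
Let $\phi$ be a real function on the points that is injective on each part. Then $\phi(x)+\phi(y)+\phi(z)$ is not constant on the triples $\{x,y,z\}$ of a trade.
\end{lemma}

\begin{proof}
Suppose that it is constant on $\T$. After shifting $\phi$, we may assume that the constant is $0$. The quantity $(\phi(x)+\phi(y)+\phi(z))^2$ is the sum, over the three pairs $\{p,p'\}$ of the triple, of $\frac12\phi(p)^2+\frac12\phi(p')^2+2\phi(p)\phi(p')$. So it has the same total on $\T$ and on a mate $\T'$. Thus $\phi$ sums to $0$ on every triple of $\T'$ too. By injectivity, a triple of $\T$ and a triple of $\T'$ that share a pair are equal, which is a contradiction.
\end{proof}

\paragraph*{Latin hypercubes}
For $p\in\Z_n^3$, let $\tau(p)\in\Z_n$ be the sum of its coordinates. We relabel the cyclic square so that $\tau$ slightly separates its two triangles.

\begin{lemma}\label{lem:square}
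For every $n\ge3$ there is a Latin square $M\subseteq\Z_n^3$ with a partition $M=M^+\cup M^-$ such that neither part contains a trade, and
\[
\tau(p)-\tau(p')\in\{1,\dots,6\}\pmod n\qquad\text{for all }p\in M^+,\ p'\in M^-.
\]
\end{lemma}

\begin{proof}
Suppose first that $3\nmid n-1$. On $I=\{0,\dots,n-1\}$ define
\[
j(z)=\min\left\{2,\left\lfloor\frac{3z}{n-1}\right\rfloor\right\},\qquad\sigma(z)=3z-(n-1)j(z).
\]
Then $\sigma$ fixes $n-1$ and acts on the rest of $I$ as multiplication by $3$ modulo $n-1$. So it permutes $I$, and $\sigma(z)\equiv3z+j(z)\pmod n$. The triples in $I^3$ with $z_1+z_2+z_3\equiv-2\pmod n$ form a Latin square, and each has sum $n-2$ or $2n-2$. Put $J=j(z_1)+j(z_2)+j(z_3)$. Since
\[
\frac{3z}{n-1}-1\le j(z)\le\frac{3z}{n-1},
\]
we have $0\le J\le2$ when the sum is $n-2$, and $3\le J\le6$ when it is $2n-2$. Let $M^-$ and $M^+$ be the images of these two classes when $\sigma$ is applied to every coordinate. On the image of a triple, $\tau$ equals $J-6$, as required.

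If $3\mid n-1$, then $3\nmid n+1$. Take $I=\{1,\dots,n\}$, $j(z)=\lfloor3z/(n+1)\rfloor$ and $\sigma(z)=3z-(n+1)j(z)$. Again $\sigma$ permutes $I$, and now $\sigma(z)\equiv3z-j(z)\pmod n$. Use the triples with sum congruent to $1$ modulo $n$. For sum $n+1$ we have $0\le J\le2$, because no $3z/(n+1)$ is an integer. For sum $2n+1$ we have $J>3(2n+1)/(n+1)-3>2$, so $3\le J\le6$. Let $M^+$ and $M^-$, respectively, be the images of these classes. This time $\tau$ equals $3-J$.

In both cases, Lemma~\ref{lem:convex} with $\phi=\sigma^{-1}$ shows that neither class contains a trade.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $d+1=3k+r$ with $0\le r\le2$. Group the coordinates as $u_1,\dots,u_k\in\Z_n^3$ and $y_1,\dots,y_r\in\Z_n$. Let $L$ consist of the tuples for which
\[
p=u_1+\dots+u_k+(y_1+\dots+y_r,0,0)
\]
lies in $M$. Any $d$ coordinates determine the last one uniquely, so $L$ is a Latin hypercube. Call a block \emph{positive} or \emph{negative} according as $p\in M^+$ or $p\in M^-$.

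Let $P$ consist of the blocks with $\tau(u_i)\in\{0,\dots,5\}$ for all $2\le i\le k$. Then
\[
|P|\le n^2\cdot(6n^2)^{k-1}\cdot n^r=6^{k-1}n^{2k+r},
\]
where $k-1\le d/3$ and $2k+r=\lceil2(d+1)/3\rceil$. We show that $P$ meets every trade $\T\subseteq L$.

Take a block of $\T$ and fix all of its coordinates except those of $u_i$. The resulting link is a translate of a trade in $M$, so it contains triples of both signs. In other words, from any block of $\T$ we can reach a block of $\T$ of either sign by changing only $u_i$.

Fix $i\ge2$. Change $u_1$, if necessary, to reach a negative block, and then change $u_i$ to reach a positive one. The second step increases $\tau(p)$, and hence $\tau(u_i)$, by an element of $\{1,\dots,6\}$. Repeating these two steps moves $\tau(u_i)$ forward around $\Z_n$ by at most $6$ at a time, so it eventually enters $\{0,\dots,5\}$. Only $u_1$ and $u_i$ have changed. Doing this for $i=2,\dots,k$ in turn leads to a block of $\T\cap P$.
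\end{proof}

\paragraph*{Steiner systems}
Here we build an almost complete system explicitly, and complete it with the following form of the existence theorem for designs. The \emph{neighbourhood} of a ridge $S$ in $G$ is $\{x:S+x\in G\}$.

\begin{theorem}[{See \cite[Theorem 1.5]{K2}, and also \cite{K1,GKLO}}]\label{thm:typical}
For every $d$ there are $\alpha>0$ and an integer $s\ge1$ such that the following holds in the Steiner case for large $n$. Let $G$ be a divisible set of edges of density $\pi=|G|/\binom nd\ge n^{-\alpha}$. Suppose that for every $1\le a\le s$, any $a$ distinct ridges have $(1\pm n^{-1/10})\pi^an$ common neighbours in $G$. Then $G$ has a decomposition.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}(b)]
Let the points be $1,\dots,n$, put $N=n+1$, and write $\Sigma X$ for the sum of a set $X$. Let $L_0$ consist of the cliques $B$ with
\[
\Sigma B\equiv0\quad\text{or}\quad\Sigma B\equiv N+1\pmod{2N}.
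\]
We call these cliques of the \emph{first} and \emph{second kind}, respectively. Consecutive permitted sums differ by $n$ or $n+2$, so the members of $L_0$ are edge-disjoint.

Every ridge $S$ lies in only $O(1)$ edges that $L_0$ does not cover. Indeed, unless $\Sigma S+x\equiv0$ or $1\pmod{2N}$, there is a point $y$ for which $\Sigma S+x+y$ is a permitted sum. Then $S+x$ is covered unless $y\in S$ or $y=x$. Each of these exceptions holds for $O(1)$ values of $x$.

Let $P_0$ consist of the members of $L_0$ that contain three points with sum divisible by $N$. There are at most $n^2$ such triples, each in at most $n^{d-3}$ members of $L_0$, so $|P_0|\le n^{d-1}$. We claim that $P_0$ meets every trade $\T\subseteq L_0$.

First, every peak $Q$ that lies in a member of $\T$ lies in members of both kinds. Otherwise the triples in its link have sums that are all congruent modulo $2N$. These sums lie between $1$ and $3n$, so if $b$ is the smallest, the only other possibility is $b+2N$. Triples with sum $b$ have all their points below $b$, and triples with sum $b+2N$ have all their points above $b$. Thus no covered pair joins the two ranges, and every triple of the mate lies in one range as well. The triples with sum $b$ therefore form a trade, contrary to Lemma~\ref{lem:convex}.

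Now take a member of $\T$ of the first kind. As $d\ge5$, we can partition it as $R\cup U\cup V$ with $|U|=|V|=3$. Keeping the peak $R\cup U$ fixed, pass to a member $R\cup U\cup V'$ of the second kind. Then $\Sigma V'\equiv\Sigma V+1\pmod N$. Keeping $R\cup V'$ fixed, pass to a member $R\cup U'\cup V'$ of the first kind. After at most $N$ rounds the last triple has sum divisible by $N$, which proves the claim.

It remains to complete the system. Put $\kappa=\min\{\alpha/2,1/(4s)\}$. Delete each member of $L_0$ independently with probability $p=n^{-\kappa}$, and let $G$ be the set of edges that the surviving members do not cover. Since $n$ is admissible, $G$ is divisible.

Fix distinct ridges $S_1,\dots,S_a$ with $a\le s$. For $i\ne j$, at most one member of $L_0$ contains $S_i\cup S_j$. Hence for all but $O(1)$ points $x$, the sets $S_i+x$ are edges covered by $a$ distinct members of $L_0$. So the expected number of common neighbours in $G$ is $p^an+O(1)$. This number depends on $O(n)$ of the random choices, and each choice affects it by at most $d+1$. By the bounded differences inequality, it is within $n^{0.6}$ of its mean with probability $1-e^{-\Omega(n^{0.2})}$.

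Fix an outcome in which this holds for all such families of ridges. As $p^an\ge n^{3/4}$, the common neighbourhoods have size $(1\pm O(n^{-0.15}))p^an$. The case $a=1$ shows that $G$ has density $(1\pm O(n^{-0.15}))p$. Theorem~\ref{thm:typical} now gives a decomposition $L_1$ of $G$.

The surviving members of $L_0$ together with $L_1$ form a Steiner system $L$. A trade in $L$ that avoids $L_1$ lies in $L_0$, and so it meets $P_0$. Hence $L_1\cup(P_0\cap L)$ is a defining set. Its size is $O(n^{d-\kappa})$, which proves the theorem for any $c<\kappa$.
\end{proof}

\begin{remark}
The claim about $P_0$ uses no decomposition theorem. For every $d\ge5$, the edges of $L_0\setminus P_0$ form an explicit $d$-uniform hypergraph of density $1-O(1/n)$ that has exactly one decomposition into complete hypergraphs on $d+1$ points.
\end{remark}

\section{Concluding Remarks}

Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:steiner} settle Problem~\ref{prob} and its analogue for Steiner systems, but they do not give the order of magnitude in every dimension. For $d=7$ and $d\ge9$ there is a gap in
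\[
\Omega\left(n^{\lfloor d/2\rfloor+2}\right)\le\scs_d(n)\le O\left(n^{\lceil2(d+1)/3\rceil}\right).
\]
In the first open case, $\scs_7(n)$ lies between the orders $n^5$ and $n^6$. For Steiner systems with $d\ge5$ the gap is wider, because completing $L_0$ costs many more blocks than $P_0$ contains.

The constants in our lower bounds come from Theorem~\ref{thm:K} and are very small. The correct analogues of the proportion $1/4$ in dimensions three and four are unknown. We also do not know whether, for every $k>t+1$, the smallest defining sets of Steiner systems $S(t,k,n)$ change behaviour between $t=4$ and $t=5$.

\begin{thebibliography}{DMRS03}

\bibitem[Bea26]{Bean} R. Bean. A counting proof for the smallest critical set in a Latin square. arXiv:2610.18199, 2026.

\bibitem[Cav07]{Cav} N. J. Cavenagh. A superlinear lower bound for the size of a critical set in a Latin square. \emph{J. Combin. Des.}, 15:269--282, 2007.

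\bibitem[CDS91]{CDS} J. Cooper, D. Donovan and J. Seberry. Latin squares and critical sets of minimal size. \emph{Australas. J. Combin.}, 4:113--120, 1991.

\bibitem[CR17]{CR} N. J. Cavenagh and R. Ramadurai. On the distances between Latin squares and the smallest defining set size. \emph{J. Combin. Des.}, 25:147--158, 2017.

\bibitem[CvR79]{CvR} D. Curran and G. H. J. van Rees. Critical sets in Latin squares. In \emph{Proceedings of the Eighth Manitoba Conference on Numerical Mathematics and Computing}, pages 165--168, 1979.

\bibitem[DMRS03]{DMRS} D. Donovan, E. S. Mahmoodian, C. Ramsay and A. P. Street. Defining sets in combinatorics: a survey. In \emph{Surveys in Combinatorics 2003}, pages 115--174. Cambridge University Press, 2003.

\bibitem[GKLO23]{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus. The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$. \emph{Mem. Amer. Math. Soc.}, 284, 2023.

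\bibitem[Gra90]{Gray} K. Gray. On the minimum number of blocks defining a design. \emph{Bull. Austral. Math. Soc.}, 41:97--112, 1990.

\bibitem[HQ18]{HQ} H. Hatami and Y. Qian. Teaching dimension, VC dimension, and critical sets in Latin squares. \emph{J. Comb.}, 9:9--20, 2018.

\bibitem[Kee14]{K1} P. Keevash. The existence of designs. arXiv:1401.3665, 2014.

\bibitem[Kee18]{K2} P. Keevash. The existence of designs II. arXiv:1802.05900, 2018.

\bibitem[Li26]{Li} J. Li. How many clues determine a unique Sudoku? arXiv:2612.06985, 2026.

\bibitem[Nel77]{Nel} J. Nelder. Critical sets in Latin squares. \emph{CSIRO Division of Mathematics and Statistics Newsletter}, 38, 1977.

\end{thebibliography}

\end{document}
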